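\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The exact Berry--Esseen rate for non-stationary strongly mixing random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical Berry--Esseen bounds for exponentially mixing sequences and random fields carry a power of $\log n$, where $n$ is the number of summands. We determine the correct power for bounded variables that are not assumed stationary. On $\Z^d$, with mixing rate $\exp(-\tau m^a)$, the worst-case Kolmogorov distance to the normal law is of exact order $n^{-1/2}(\log n)^{\kappa}$, where $\kappa=d^2/(2a(a+d))$. For geometrically mixing sequences, this is $n^{-1/2}(\log n)^{1/4}$. For sequences with mixing rate $m^{-p}$, $p>2$, the optimal exponent of $n$ is $-p/(2p+1)$. Moreover, no mixing rate short of finite-range dependence guarantees the order $n^{-1/2}$. As an application, we bound the error of the normal approximation for location-dependent functions of max-stable random fields on $\R^d$.
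\end{abstract}

\section{Introduction}

Sums and integrals of weakly dependent random fields over large regions are routinely treated as Gaussian. In the assessment of natural risks, for instance, the cost over a region is modelled by the integral of a function of a max-stable field, and \cite{KDR} proved a central limit theorem (CLT) for such integrals in the stationary case. Using this approximation to compute a quantile requires a bound in the Kolmogorov distance. It is also desirable to drop stationarity, since insured values vary from place to place. This leads to a general question. If $n$ bounded variables are strongly mixing at a given rate and their sum has a variance of order $n$, how far can the normalized sum be from the normal law?

For independent variables, the answer is $n^{-1/2}$. The same order is known for $m$-dependent fields \citep{ChenShao} and, under suitable assumptions, for Harris recurrent Markov chains \citep{Bolt82b}, uniformly mixing stationary sequences \citep{Rio} and Bernoulli shifts \citep{Jirak}; see \cite{WH} for recent work on non-stationary uniformly mixing variables. Under strong mixing, it is known for smooth test functions \citep{BS} and for Wasserstein distances \citep{LA}. The Kolmogorov distance is harder. Building on \cite{Stein}, \cite{Tik} obtained $n^{-1/2}(\log n)^2$ for geometrically mixing stationary sequences with a third moment. Non-stationary sequences and random fields were treated by \cite{Tak}, \cite{GR} and \cite{Sun84,Sun86}. To our knowledge, the smallest power of the logarithm in these works is $d$. For polynomial mixing, this literature gives powers of $n$ weaker than $n^{-1/2}$, and we know of no matching lower bound. Whether the losses are artefacts of the proofs is an old question; see, e.g., \cite{LS}, who raise it for stationary sequences.

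In this paper, we settle the question for bounded variables without stationarity. The logarithm cannot be removed, but its correct power is smaller than in the bounds above: $1/4$ for sequences and $d^2/(2d+2)$ for exponentially mixing fields. We also find the optimal exponent for polynomially mixing sequences, and we show that the order $n^{-1/2}$ can fail however fast the mixing coefficients decay. Our examples are not stationary, and we claim no lower bound for the stationary subclass.

Our application to max-stable fields uses the first two steps of the method of \cite{KDR}. They aggregate the field over cubes, bound the $\beta$-mixing coefficient between two unions of cubes by the weight of the spectral functions that reach both \citep{DEM}, and apply the CLT of \cite{Bolt82a}. For the general upper bounds, we aggregate over cubes of growing side, so that the resulting field is almost $1$-dependent. For the lower bounds, we build a field from ingredients that either have a small weight or cannot link two distant sets. We also borrow the differential equation of \cite{Tik}, the inductive form of the cluster expansion due to \cite{Dob} \citep[see][for a related method for $m$-dependent sums]{Hei}, and the parity-type perturbations familiar from examples with limited independence \citep[e.g.,][]{BP}. The main new point is that both bounds are governed by the zeros of the characteristic function of the sum over a cube of intermediate size.

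Section \ref{S2} defines the classes of fields under study and recalls what we need about max-stability. Section \ref{S3} states the rates, first in general and then for max-stable fields. Section \ref{S4} applies them to risk assessment and Section \ref{S5} concludes. The proofs are gathered in the Appendix.

\section{Some notations and concepts}\label{S2}

We write $|h|$ for the maximum norm of $h\in\Z^d$, $\dist$ for the associated distance and $|A|$ for the cardinality of a set $A$. Throughout, $\Lambda=\Lambda_N=\{1,\dots,N\}^d$ and $n=N^d$. For a centred field $X=(X_h)_{h\in\Lambda}$, let $S_A=\sum_{h\in A}X_h$, $S=S_\Lambda$, $s^2=\Var(S)$ and
$$\Delta(X)=\sup_{y\in\R}|\PP(S\le sy)-\Phi(y)|,$$
where $\Phi$ is the standard normal distribution function.

\subsection{Brief introduction to mixing}

Let $A,B$ be disjoint non-empty sets of sites. The coefficient $\alpha(A,B)$ is the supremum of $|\PP(E\cap E')-\PP(E)\PP(E')|$ over events $E$ and $E'$ determined by the variables in $A$ and in $B$, respectively. The coefficient $\beta(A,B)$ is the total variation distance (the largest difference over events) between the joint law of these two families and the product of their laws. Thus $\alpha\le\beta$.

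\begin{definition}
Let $K\ge1$ and let $\rho:\{1,2,\dots\}\to[0,1]$ be non-increasing.
\begin{itemize}
\item $\cC_N(\rho)$ is the class of centred fields on $\Lambda$ such that $|X_h|\le1$, $s^2\ge n/K$ and
$$\alpha(A,B)\le K|A||B|\,\rho(\dist(A,B))\quad\text{for all }A,B.$$
\item For $d=1$, $\cR_N(\rho)$ is defined in the same way with Rosenblatt's condition instead: $\alpha(A,B)\le K\rho(\dist(A,B))$ whenever $A$ lies to the left of $B$.
\item $\cB_N(\rho)$ is the class of fields of pairwise independent symmetric $\pm1$ variables such that
$$\beta(A,B)\le\min\{|A|,|B|\}\,\rho(\dist(A,B))\quad\text{for all }A,B,$$
and, if $d=1$, $\beta(A,B)\le\rho(\dist(A,B))$ whenever $A$ lies to the left of $B$.
\end{itemize}
For each class $\mathcal A$, we set $D(\mathcal A)=\sup_{X\in\mathcal A}\Delta(X)$.
\end{definition}

The class $\cB_N(\rho)$ is contained in the other two. Our lower bounds are proved for this small class and our upper bounds for the large ones.

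\subsection{Brief introduction to max-stable random fields}

A simple max-stable field on $\R^d$ has the form $Z(x)=\sup_{i\ge1}U_iY_i(x)$. Here $(U_i)$ is a Poisson process on $(0,\infty)$ with intensity $u^{-2}\dd u$, and the $Y_i$ are independent copies of a non-negative field $Y$ with $\E[Y(x)]=1$. The Brown--Resnick field \citep{KSH} corresponds to $Y=\exp(W-\gamma/2)$, where $W$ is centred Gaussian with stationary increments, $W(0)=0$ and $\gamma(x)=\Var(W(x))$. It is stationary. The Smith field is the case where $\gamma$ is a positive definite quadratic form.

For $h\in\Z^d$, let $Q(h)=h+[-1,0]^d$ and
$$c_Z(h)=\E\Big[\sup_{Q(h)}Z^{-1}\Big],\qquad \nu_Z(h,h')=\E\Big[\min\Big\{\sup_{Q(h)}Y,\sup_{Q(h')}Y\Big\}\Big].$$
Let $Z$ be sample-continuous. By Theorem 2.2 of \cite{DEM}, in the form used by \cite{KDR}, $c_Z(h)$ is finite and, if $\dist(A,B)\ge2$, the $\beta$-mixing coefficient of $Z$ satisfies
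\begin{equation}\label{DEM}
\beta\Big(\bigcup_{h\in A}Q(h),\bigcup_{h'\in B}Q(h')\Big)\le2\sum_{h\in A}\sum_{h'\in B}[c_Z(h)+c_Z(h')]\,\nu_Z(h,h').
\end{equation}

\section{Berry--Esseen rates without stationarity}\label{S3}

\subsection{Rates in the general case}

Our main result concerns rates of exponential type.

\begin{theorem}\label{T1}
Let $\rho(m)=\exp(-\tau m^a)$ with $\tau,a>0$, and let
$$\kappa=\frac{d^2}{2a(a+d)}.$$
There are $c,C,N_0>0$, depending only on $d,K,\tau,a$, such that, for all $N\ge N_0$,
$$c\,\frac{(\log n)^\kappa}{\sqrt n}\le D(\cB_N(\rho))\le D(\cC_N(\rho))\le C\,\frac{(\log n)^\kappa}{\sqrt n}.$$
For $d=1$, the same holds with $\cR_N(\rho)$ in place of $\cC_N(\rho)$.
\end{theorem}

Let us explain where $\kappa$ comes from. At frequency $t$, the natural blocks have side $\ell\approx t^{-2/d}$. The sum over a cube made of $k^d$ such blocks has a characteristic function of size $\exp(-ck^d)$, while the mixing condition tolerates perturbations of size $\rho(\ell)$. So this characteristic function can be made to vanish at $t$ once $k^d\approx\ell^a$, and not much earlier.

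If it vanishes, a perturbation of the law of the whole field that oscillates like $e^{\ii tS}$ disappears as soon as a few such cubes are unobserved. The perturbation can be given a weight $n^{-c}$, which is admissible when $(k\ell)^a\approx\log n$, and it moves the distribution function by $1/(t\sqrt n)$. If it does not vanish, an averaging argument forces $\E[e^{\ii tS}]$ to be negligible. The two relations between $k$, $\ell$ and $n$ give $1/t\approx(\log n)^\kappa$.

Under polynomial mixing, the loss is a power of $n$.

\begin{theorem}\label{T2}
Let $d=1$, $\rho(m)=m^{-p}$ with $p>2$, and $\varepsilon>0$. There are $c=c(p,\varepsilon)>0$ and $C=C(p,K)$ such that, for all $n$ large enough,
$$c\,n^{-\frac{p}{2p+1}-\varepsilon}\le D(\cB_n(\rho))\le D(\cR_n(\rho))\le C\,n^{-\frac p{2p+1}}.$$
\end{theorem}

The next result holds for every rate. It also shows that the lower bounds do not depend on using a different field for each $N$.

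\begin{theorem}\label{T3}
Assume that $\rho(m)>0$ for all $m$. Then $\sqrt n\,D(\cB_N(\rho))\to\infty$ as $N\to\infty$. Moreover, there is a single field on $\{1,2,\dots\}^d$ whose restriction to $\Lambda_N$ belongs to $\cB_N(\rho)$ for every $N$ and satisfies $\Delta\ge D(\cB_N(\rho))/4$ for infinitely many $N$.
\end{theorem}

\begin{remark}
If $\rho(m)=0$ for some $m$, the fields under study are $m$-dependent and $\Delta=O(n^{-1/2})$ uniformly \citep[Theorem 2.6]{ChenShao}. Hence a mixing rate guarantees the order $n^{-1/2}$ if and only if it is eventually zero.
\end{remark}

All the lower bounds follow from one construction.

\begin{proposition}\label{P1}
Let $\eta\in(0,1/4)$ and $r=\lceil2/\eta\rceil$. There are $c_0>0$, $C_0\ge1$ and $N_0$, depending only on $d$ and $\eta$, with the following property. If $N\ge N_0$ and the integers $\ell\ge8$ and $k\ge3$ satisfy
\begin{equation}\label{cond}
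4\exp(-k^d)\le\rho(4\ell)\qquad\text{and}\qquad C_0(k\ell)^{d/2}n^{\eta-1/2}\le\rho(4rk\ell),
\end{equation}
then some $X\in\cB_N(\rho)$ has $\Delta(X)\ge c_0\,\ell^{d/2}n^{-1/2}$.
\end{proposition}

\subsection{Rates in the case of max-stable random fields}

Combining Theorem \ref{T1} with \eqref{DEM} gives a bound in which neither $Z$ nor the function applied to it has to be translation invariant.

\begin{theorem}\label{T4}
Let $Z$ be a simple and sample-continuous max-stable field on $\R^d$ such that
\begin{equation}\label{ms}
c_Z(h)\le K\quad\text{and}\quad\nu_Z(h,h')\le K\exp(-\tau|h-h'|^a),\qquad h,h'\in\Z^d.
\end{equation}
Let $F:\R^d\times(0,\infty)\to[0,1]$ be measurable, let $V\subset[0,N]^d$ be a Borel set, $N\ge2$, and let $I=\int_VF(x,Z(x))\dd x$. If $\Var(I)\ge N^d/K$, then
$$\sup_{y\in\R}\Big|\PP\Big(\frac{I-\E[I]}{\sqrt{\Var(I)}}\le y\Big)-\Phi(y)\Big|\le C\,\frac{(\log N)^\kappa}{N^{d/2}},$$
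where $C$ depends only on $d,K,\tau,a$. Condition \eqref{ms} holds, for some $K$ and $\tau$, for the Brown--Resnick field with $\gamma(x)=\|x\|^a$, where $\|\cdot\|$ is any Euclidean norm and $a\in(0,2]$. In particular, it holds for the Smith field with $a=2$.
\end{theorem}

We do not claim that this bound is sharp for max-stable fields. By Theorem \ref{T1}, however, it is the best one that follows from their mixing rate alone.

\section{Application to risk assessment}\label{S4}

Let $d=2$ and let a hazard be described by $\log Z$, where $Z$ is a Brown--Resnick field as in Theorem \ref{T4}. Policies have a deductible $v$ and a limit, which we take as the monetary unit. The payment is thus $G(Z(x))$ with $G(z)=\min\{(\log z-v)_+,1\}$. The density of policies is a measurable function $\pi$ with $0<\pi_0\le\pi\le1$, and the loss per unit area is
$$L_N=N^{-2}\int_{[0,N]^2}\pi(x)\,G(Z(x))\dd x.$$
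The covariance function of $G(Z)$ is non-negative and has a finite positive integral \citep[Theorem 3 and Proposition 1, with their proofs]{KDR}. Hence $\Var(L_N)$ is of order $N^{-2}$ and Theorem \ref{T4} applies. For a fixed level $q\in(0,1)$, the Value-at-Risk therefore satisfies
$$\mathrm{VaR}_q(L_N)=\E[L_N]+\Phi^{-1}(q)\sqrt{\Var(L_N)}+O\big(N^{-2}(\log N)^{\frac{2}{a(a+2)}}\big),$$
uniformly in $\pi$. For the Smith field, the power of the logarithm is $1/4$.

\section{Conclusion}\label{S5}

For bounded non-stationary variables, we have found the exact order of the worst error in the CLT under mixing rates of exponential type, in every dimension. We have also found the exact exponent for sequences with mixing rate $m^{-p}$, $p>2$. We have not treated unbounded variables, polynomial rates in dimension $d\ge2$, or the factor $n^{\varepsilon}$ that separates the two bounds in Theorem \ref{T2}.

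\appendix
\section{Appendix: Proofs}

The letters $c,C$ denote positive constants that may change from line to line and depend only on the parameters of the statement being proved. We always take $N$ large enough in terms of these parameters.

\subsection{For Proposition \ref{P1}}

\begin{proof}
Set $L=k\ell$, $b=k^d$ and $w=L^{d/2}n^\eta$. Since $\rho\le1$, \eqref{cond} gives $w\le\sqrt n$, that is, $L^d\le n^{1-2\eta}$. Starting from a corner, tile $\Lambda$ with cubes of side $rL$, called \emph{groups}, leaving a margin $\Lambda^*$ of thickness less than $rL$. There are at least three groups. Divide each group into $r^d$ \emph{cells} of side $L$, and each cell into $b$ \emph{blocks} of side $\ell$. Let $\PP_0$ be the law of independent symmetric signs on $\Lambda$. Define $t\in(0,\pi/2)$ by $(\cos t)^{\ell^d}=\theta$, where $\theta=1/10$. From $1-t^2/2\le\cos t\le e^{-t^2/2}$, we get
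$$1\le t^2\ell^d\le2\log10,$$
so that $t<\pi/4$.

\medskip
\noindent\textbf{Part 1: A zero of the characteristic function of a cell}

Let $\xi_1,\dots,\xi_b$ be the block sums in a given cell and let $\Sigma$ be their total. We have $\E_0[e^{\pm\ii t\xi_j}]=\theta$, and $\theta'=\E_0[e^{2\ii t\xi_j}]$ belongs to $[0,\theta^2]$ because $0\le\cos2t\le\cos^2t$. Put
$$g=-\frac{2\theta^b}{(1-\theta^2)^b+(\theta'-\theta^2)^b}\ \mathrm{Re}\prod_{j=1}^b(e^{-\ii t\xi_j}-\theta).$$
The denominator is at least $(1-\theta^2)^b/2$, so $|g|\le4\cdot9^{-b}\le e^{-b}$. Integrating $g$ over the signs of any one block gives zero. Furthermore, $\E_0[ge^{\ii t\Sigma}]=-\theta^b=-\E_0[e^{\ii t\Sigma}]$.

Let $\PP_1$ be the law under which the cells and the sites of $\Lambda^*$ are independent, each cell has density $1+g$ with respect to $\PP_0$, and the signs in $\Lambda^*$ are symmetric. Any two sites miss some block of each cell, so the signs are pairwise independent and symmetric under $\PP_1$. In particular, $\E_1[\Sigma^2]=L^d$. Since $\E_1[e^{\ii t\Sigma}]=0$, we have $|\E_1[e^{\ii u\Sigma}]|\le|u-t|L^{d/2}$. Hence the characteristic function $\varphi$ of the sum over a group satisfies
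\begin{equation}\label{phi}
|\varphi(u)|\le n^{-\eta r^d}\le n^{-2}\qquad\text{for }|u-t|\le1/w.
\end{equation}

\medskip
\noindent\textbf{Part 2: A perturbation of the whole field}

Let $\chi(x)=\int_{-1}^1(1-|v|)e^{\ii vx}\dd v=(2\sin(x/2)/x)^2$. As $1+g\le2$, we have $\E_1[|\Sigma|^3]\le CL^{3d/2}$. The Berry--Esseen theorem for independent summands shows that, under $\PP_1$, the law of $S$ is within Kolmogorov distance $CL^{d/2}/\sqrt n=Cn^{-\eta}w/\sqrt n$ of $\mathcal N(0,n)$. So every interval of length $w$ has probability at most $Cw/\sqrt n$, and $[-w,w]$ has probability at least $cw/\sqrt n$. It follows that
\begin{equation}\label{chi}
\E_1[\chi(S/w)]\le Cw/\sqrt n\qquad\text{and}\qquad\E_1[\chi(S/w)^2]\ge cw/\sqrt n.
\end{equation}
We can thus choose $\zeta\in\{1,\ii\}$ such that $\psi(x)=\mathrm{Re}(\zeta e^{\ii tx})\chi(x/w)$ satisfies $\E_1[\psi(S)^2]\ge cw/\sqrt n$. Writing $u=t+v/w$, define
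$$H=\frac12\,\mathrm{Re}\Big(\zeta\int_{-1}^1(1-|v|)\,e^{\ii uS_{\Lambda^*}}\prod_{\text{groups }G}\big(e^{\ii uS_G}-\varphi(u)\big)\dd v\Big).$$
By \eqref{phi},
\begin{equation}\label{H}
|H-\psi(S)/2|\le\tfrac12\big((1+n^{-2})^n-1\big)\le1/n.
\end{equation}
In particular, $|H|\le1$. Integrating $H$ under $\PP_1$ over any one group gives zero. Hence $\PP_2=(1+H)\PP_1$ is a probability measure that agrees with $\PP_1$ on every set of sites missing a group. Let $X$ have law $\PP_2$. Its signs are pairwise independent and symmetric, so $s^2=n$.

\medskip
\noindent\textbf{Part 3: The mixing coefficients}

We use the following fact. Let a cube be tiled by cubes of side $u$, up to a margin of thickness less than $u$, and let $A,B$ be non-empty subsets of it with $\dist(A,B)\ge4u$. Then some tile misses $A\cup B$. Indeed, a lattice path from $A$ to $B$ inside the cube contains a site at distance exactly $2u$ from $A$, and thus at least $2u$ from $B$. Some tile lies entirely within distance $2u-2$ of this site.

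Fix $A,B\subset\Lambda$ at distance $m\ge1$. Changing the underlying law by $\epsilon$ in total variation changes $\beta(A,B)$ by at most $3\epsilon$. Under $\PP_1$, independence shows that $\beta(A,B)$ is at most the sum of the coefficients within the cells that meet both $A$ and $B$. Let $\nu$ be the number of these cells. Each contributes at most $2e^{-b}$, by comparison with $\PP_0$. It contributes nothing if $m\ge4\ell$, because one of its blocks then misses $A\cup B$.

By \eqref{chi} and \eqref{H}, passing from $\PP_1$ to $\PP_2$ adds at most $Cw/\sqrt n$. It adds nothing if $m\ge4rL$, because a group then misses $A\cup B$. Therefore, under $\PP_2$,
$$\beta(A,B)\le2\nu e^{-b}\,\mathbf 1_{\{m<4\ell\}}+\frac{Cw}{\sqrt n}\,\mathbf 1_{\{m<4rL\}}\le\max\{\nu,1\}\,\rho(m),$$
by \eqref{cond} with $C_0\ge2C$. We have $\nu\le\min\{|A|,|B|\}$, and $\nu\le1$ if $d=1$ and $A$ lies to the left of $B$. Thus $X\in\cB_N(\rho)$.

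\medskip
\noindent\textbf{Part 4: The distance to the normal law}

The function $\psi$ is the real part of an average of the functions $\zeta e^{\ii ux}$ with $|u-t|\le1/w$. So $|\E_1[\psi(S)]|\le n^{-2}$ by \eqref{phi}, and \eqref{H} yields
$$\E_2[\psi(S)]\ge\tfrac12\E_1[\psi(S)^2]-n^{-1}-n^{-2}\ge cw/\sqrt n.$$
Let $S'$ have law $\mathcal N(0,n)$. As $tw\ge n^\eta\ge2$ and $nt^2\ge n^{2\eta}$, we have $|\E[\psi(S')]|\le\exp(-nt^2/8)=o(w/\sqrt n)$. Integrating by parts,
$$cw/\sqrt n\le\E_2[\psi(S)]-\E[\psi(S')]\le\Delta(X)\int_\R|\psi'|\le Ctw\,\Delta(X).$$
Hence $\Delta(X)\ge c/(t\sqrt n)\ge c_0\ell^{d/2}/\sqrt n$.
\end{proof}

\subsection{Two lemmas for the upper bounds}

From now on, $X$ belongs to one of the large classes in Theorem \ref{T1} or \ref{T2}. We set $X_h=0$ outside $\Lambda$, $\rho(0)=1$ and $f(t)=\E[e^{\ii tS}]$. Note that $n/K\le s^2$. Esseen's inequality \citep[Section XVI.3]{Feller} gives, for all $T>0$,
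\begin{equation}\label{esseen}
\Delta(X)\le\int_0^T\frac{|f(t)-e^{-s^2t^2/2}|}{t}\dd t+\frac{4}{Ts}.
\end{equation}

\begin{lemma}\label{L1}
Let $\dist(A,B)\ge m$, and let $U,V$ be complex functions of the variables in $A$ and $B$, respectively, of modulus at most $1$. If $X\in\cC_N(\rho)$, then
$$|\E[UV]-\E[U]\E[V]|\le C|A||B|\rho(m).$$
If $X\in\cR_N(\rho)$, the left-hand side is at most $C\rho(m)$, provided that $A$ is an interval and $V=V_-V_+$, where $|V_\pm|\le1$ and $V_-$, $V_+$ depend on the variables of $B$ to the left and to the right of $A$, respectively.
\end{lemma}

\begin{proof}
The first claim is the classical bound $16\,\alpha(A,B)$. For the second, apply that bound to the pairs $(V_-U,V_+)$, $(V_-,U)$ and $(V_-,V_+)$.
\end{proof}

When $d=1$, every use of Lemma \ref{L1} below has this product form, so both classes are treated at once. For $1\le\ell\le N$ and $j\in\Z^d$, let $\xi_j$ be the sum of $X$ over the block $\ell j+\{1,\dots,\ell\}^d$, and set
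$$v_j=\ell^{-d}\sum_{|j'-j|\le1}\E[\xi_j\xi_{j'}].$$

\begin{lemma}\label{L2}
We have $\E[\xi_j^4]\le C\ell^{2d}$. If $\ell$ is large enough, at least $cn/\ell^d$ indices $j$ satisfy $v_j\ge c$; we call them good. In the setting of Theorem \ref{T1}, we also have $\sum_{h',h''}|\E[X_hX_{h'}X_{h''}]|\le C$ for all $h$.
\end{lemma}

\begin{proof}
Consider first the setting of Theorem \ref{T1}. Among three sites of diameter $m$, one is at distance at least $m/2$ from both others. Lemma \ref{L1} then gives the last claim. For four sites, let $m$ be the largest distance from one of them to the other three. The expectation of the product is at most $C\rho(m)$ in modulus. Linking sites at distance at most $m$ produces at most two components, so a block contains at most $C\ell^{2d}(m+1)^{3d}$ such quadruples. Summing over $m$ bounds the fourth moment.

In the setting of Theorem \ref{T2}, order the four sites and let $m_1,m_2,m_3$ be the gaps. Cutting at the largest gap bounds the expectation by $C\rho(\max_im_i)+C\rho(m_1)\rho(m_3)$. The sum is at most $C\ell\sum_{m\le\ell}(m+1)^2\rho(m)+C\ell^2\le C\ell^2$, as $p>2$.

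In both settings, $|v_j|\le C$ and $|\ell^d\sum_jv_j-s^2|\le Cn\sum_{|h|>\ell}\rho(|h|)\le n/(2K)$ for large $\ell$. At most $2^dn/\ell^d$ of the $v_j$ are non-zero, and the second claim follows.
\end{proof}

We write $z_j=e^{\ii t\xi_j}-1$, $\tilde z_j=z_j-\E[z_j]$ and $\delta=t\ell^{d/2}$. Then $|z_j|,|\tilde z_j|\le2$ and, by Lemma \ref{L2}, both variables have $L^4$ norm at most $C\delta$. Both differ from $\ii t\xi_j$ by at most $C\delta^2$ in $L^2$.

\subsection{For Theorem \ref{T1}}

\begin{proof}
\noindent\textbf{Part 1: The lower bound}

Take $\eta=1/8$, $\ell=\lfloor\varepsilon(\log n)^{d/(a(a+d))}\rfloor$ and $k=\lceil C_1\ell^{a/d}\rceil$. For $C_1$ large, the first condition in \eqref{cond} holds. For $\varepsilon$ small, $\tau(4rk\ell)^a\le(\log n)/4$, so the second one holds too. As $\ell^{d/2}\ge c(\log n)^\kappa$, Proposition \ref{P1} gives the lower bound.

\medskip
\noindent\textbf{Part 2: Small frequencies}

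Let $m=\lceil(\log n)^{2/a}\rceil$, so that $\rho(m)$ is smaller than any fixed power of $1/n$. Let $M=(4m+1)^d$ and $T_0=M^{-3}$. We show that
\begin{equation}\label{small}
\int_0^{T_0}\frac{|f(t)-e^{-s^2t^2/2}|}{t}\dd t\le\frac C{\sqrt n}.
\end{equation}
Let $0\le t\le T_0$. Denote by $T_h$ and $T'_h$ the sums of $X$ over the sites within distance $m$ and $2m$ of $h$, and put
$$R_h=X_h(1-e^{-\ii tT_h}),\qquad R'_h=(R_h-\E[R_h])(1-e^{-\ii tT'_h}).$$
We have the identity
$$X_he^{\ii tS}=X_he^{\ii t(S-T_h)}+(R_h-\E[R_h])e^{\ii t(S-T'_h)}+(\E[R_h]+R'_h)e^{\ii tS}.$$
By Lemma \ref{L1}, the first two terms have expectation $O(n^{-3})$. Next, $|R'_h|\le2t^2M^2$, and $R'_h$ depends only on the sites within distance $2m$ of $h$. So $\sum_hR'_h$ has variance at most $CnM^5t^4$. Finally, Taylor's formula gives
$$\E[R_h]+\E[R'_h]=\ii t\,\E[X_hT_h]+t^2\,\E[X_hT_h^2/2-X_hT_hT'_h]+O(t^3M^3).$$
The coefficient of $t^2$ is bounded by Lemma \ref{L2}, $tM^3\le1$, and $\sum_h\E[X_hT_h]=s^2+O(n^{-2})$. Since $f'(t)=\ii\sum_h\E[X_he^{\ii tS}]$, we obtain
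$$f'(t)=(-s^2t+q_1(t))f(t)+q_2(t),\qquad|q_1(t)|\le Cnt^2,\quad|q_2(t)|\le C\sqrt nM^{5/2}t^2+Cn^{-2}.$$
As $T_0\to0$, we have $|q_1(t)|\le s^2t/2$. Variation of constants yields
\begin{align*}
|f(t)-e^{-s^2t^2/2}|&\le Cnt^3e^{-s^2t^2/4}+\int_0^t|q_2(u)|e^{-s^2(t^2-u^2)/4}\dd u\\
&\le Cnt^3e^{-s^2t^2/4}+CM^{5/2}t/\sqrt n,
\end{align*}
and \eqref{small} follows.

\medskip
\noindent\textbf{Part 3: The characteristic function of a cube}

We now choose new values of $\ell$ and $k$:
$$\ell=\lceil C_2(\log n)^{d/(a(a+d))}\rceil,\qquad k=\lfloor\varepsilon\ell^{a/d}\rfloor,\qquad b=(2k+1)^d,\qquad\Theta=2^{3^d}.$$
We take $\varepsilon$ so small that $(8\Theta)^b\le\rho(\ell)^{-1/4}$, and then $C_2$ so large that $\rho(k\ell)\le n^{-8}$. Note that $b=o(\log n)$. Let $T=\delta_0\ell^{-d/2}$, where $\delta_0$ is a small constant fixed below, and let $T_0\le t\le T$. Then $\delta\le\delta_0$. Also, $\delta$ is at least a negative power of $\log n$, whereas $\ell^a$ grows like a positive power of $\log n$. Hence, for large $n$,
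\begin{equation}\label{negl}
C(8\Theta)^b\,b\,(b\ell^d)^2\rho(\ell)^{1/2}\le\delta^4.
\end{equation}

Fix a good index $i$ and let $J=J_i=\{j\in\Z^d:|j-i|\le k\}$. Let $\Sigma_i=\sum_{j\in J}\xi_j$ and $\omega_i=\E[\tilde z_ie^{\ii t\Sigma_i}]$. We show that
\begin{equation}\label{omega}
|\omega_i|\ge n^{-1/20}.
\end{equation}
For $I\subset J$, let $f_I=\E[\prod_{j\in I}(1+z_j)]$. Call two indices neighbours if their distance is $1$. For a connected set $\Gamma$, let $\bar\Gamma$ be the union of $\Gamma$ and its neighbours, so that $|\bar\Gamma|\le3^d|\Gamma|$.

Let $j\in I$ and let $H$ be either $z_j$ or $\tilde z_j(1+z_j)$. For connected $\Gamma\ni j$, put $w(\Gamma)=\E[H\prod_{j'\in\Gamma\setminus\{j\}}z_{j'}]$. Expanding the product and grouping the terms according to the connected component of $j$, we get
$$H\prod_{j'\in I\setminus\{j\}}(1+z_{j'})=\sum_{\Gamma}H\prod_{j'\in\Gamma\setminus\{j\}}z_{j'}\prod_{j'\in I\setminus\bar\Gamma}(1+z_{j'}),$$
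where $\Gamma$ runs over the connected sets with $j\in\Gamma\subset I$. The blocks of $\Gamma$ and those of $I\setminus\bar\Gamma$ are at distance more than $\ell$, and there are at most $2^b$ terms. By Lemma \ref{L1} and \eqref{negl},
\begin{equation}\label{cluster}
\Big|\E\Big[H\prod_{j'\in I\setminus\{j\}}(1+z_{j'})\Big]-\sum_\Gamma w(\Gamma)f_{I\setminus\bar\Gamma}\Big|\le2^{-b}\delta^4.
\end{equation}

We bound $w(\Gamma)$ in two ways. Let $u=|\Gamma|$. H\"older's inequality gives $|w(\Gamma)|\le C2^u\delta^{\min\{u,3\}}$. Moreover, sorting indices by the parity of their coordinates, we find in $\Gamma\setminus\{j\}$ at least $(u-1)/2^d$ indices of which no two are neighbours. Bound the other factors by $2$, use the Cauchy--Schwarz inequality, and factorize the expectation of the product of the remaining $|z_{j'}|^2$ with Lemma \ref{L1}. For small $\delta_0$, this gives
$$|w(\Gamma)|\le2^u(C\delta)^{(u-1)/2^d}+C4^b\,b\,(b\ell^d)\rho(\ell)^{1/2}.$$
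At most $3^{2du}$ connected sets of size $u$ contain $j$. We use the first bound for $u\le2^{d+2}$. For larger $u$, we use the second one, whose last term is summed by means of \eqref{negl}. For small $\delta_0$, we obtain
\begin{equation}\label{sum}
\sum_\Gamma\Theta^{|\Gamma|}|w(\Gamma)|\le C_3\delta\qquad\text{and}\qquad\sum_{|\Gamma|\ge3}\Theta^{|\Gamma|}|w(\Gamma)|\le C_3\delta^3,
\end{equation}
with $C_3$ independent of $\delta_0$. Assume also that $(C_3+1)\delta_0\le1/2$. We claim that
\begin{equation}\label{ratio}
|f_I-f_{I\setminus\{j\}}|\le(C_3+1)\delta\,|f_{I\setminus\{j\}}|\qquad\text{for all }j\in I\subset J.
\end{equation}
Suppose that this holds for all sets smaller than $I$. Since $f_\emptyset=1$, we then have $|f_{I\setminus\{j\}}|\ge2^{-b}$ and $|f_{I\setminus\bar\Gamma}|\le\Theta^{|\Gamma|}|f_{I\setminus\{j\}}|$. Now \eqref{cluster} and \eqref{sum} with $H=z_j$ give \eqref{ratio} for $I$, which proves the claim by induction.

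Consequently, $|f_J|\ge2^{-b}$ and $|f_{J\setminus\bar\Gamma}/f_J|\le\Theta^{|\Gamma|}$, and this ratio is $1+O(\delta)$ when $|\Gamma|\le2$. Apply \eqref{cluster} with $I=J$, $j=i$ and $H=\tilde z_i(1+z_i)$. For this choice, $w(\{i,j'\})=-t^2\E[\xi_i\xi_{j'}]+O(\delta^3)$ whenever $|j'-i|\le1$, including $j'=i$. With \eqref{sum}, we get
$$\omega_i/f_J=-\delta^2v_i+O(\delta^3).$$
As $i$ is good, we can fix $\delta_0$ so that $|\omega_i|\ge c\,\delta^22^{-b}$. This proves \eqref{omega}.

\medskip
\noindent\textbf{Part 4: Larger frequencies}

Let $T_0\le t\le T$. By Lemma \ref{L2}, there is a set $\mathcal I$ of at least $n^{9/10}$ good indices at mutual distances greater than $3k$. For $i\in\mathcal I$, let $U_i$ be the complex conjugate of $\tilde z_ie^{\ii t\Sigma_i}/\omega_i$, and let $U$ be the average of the $U_i$. Then $\E[U_i]=1$ and $|U_i|\le2n^{1/20}$.

For distinct $i,j\in\mathcal I$, each of $U_ie^{\ii tS}$ and $U_iU_je^{\ii tS}$ is the conjugate of the centred variable $\tilde z_i$ times a function of the sites outside the blocks of $J_i$. These sites are at distance more than $k\ell$ from block $i$. By Lemma \ref{L1}, both expectations are $O(n^{-5})$. The same bound holds for the covariance of $U_i$ and $U_j$. Hence each term on the right-hand side of
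$$f(t)=\E[(1-U)^2e^{\ii tS}]+2\E[Ue^{\ii tS}]-\E[U^2e^{\ii tS}]$$
has modulus at most $Cn^{1/10}/|\mathcal I|+Cn^{-5}\le Cn^{-4/5}$.

The interval $[T_0,T]$ thus contributes $o(n^{-1/2})$ to the integral in \eqref{esseen}. Together with \eqref{small}, this gives $\Delta(X)\le C(1+\ell^{d/2})/\sqrt n\le C(\log n)^\kappa/\sqrt n$.
\end{proof}

\subsection{For Theorem \ref{T2}}

\begin{proof}
\noindent\textbf{Part 1: The lower bound}

Let $\eta=\min\{\varepsilon,1/8\}$, $\ell=\lfloor n^{(1-4\eta)/(2p+1)}\rfloor$ and $k=\lceil p\log n\rceil$. Then $4e^{-k}\le(4\ell)^{-p}$ and $(k\ell)^{p+1/2}n^{\eta-1/2}\to0$. So \eqref{cond} holds for large $n$, and Proposition \ref{P1} gives $D(\cB_n(\rho))\ge c\sqrt{\ell/n}\ge c\,n^{-p/(2p+1)-\varepsilon}$.

\medskip
\noindent\textbf{Part 2: Small frequencies}

Let $t\ge0$ and fix $j\in\Lambda$. Order the sites by increasing distance from $j$, and let $S^{h}$ be the sum of $X$ over the sites that come after $h$. Then
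$$\E[X_je^{\ii tS}]=\sum_h\E[X_j(e^{\ii tX_h}-1)e^{\ii tS^h}].$$
Let $m=|h-j|$ and let $W$ be the sum over the sites at distance more than $2m$ from $j$. By Lemma \ref{L1}, the term indexed by $h$ equals $\ii t\,\E[X_jX_he^{\ii tS^h}]+O(t^2\rho(m))$. Removing one site at a time and using Lemma \ref{L1} at each step, we find
\begin{align*}
\E[X_jX_he^{\ii tS^h}]&=\E[X_jX_he^{\ii tW}]+O\big(t(m+1)\rho(m)\big),\\
\E[X_jX_he^{\ii tW}]&=\E[X_jX_h]\,\E[e^{\ii tW}]+O\Big(t\sum_{m'>m}\rho(m')\Big).
\end{align*}
Moreover, $|\E[X_jX_h]|\le C\rho(m)$ and $|\E[e^{\ii tW}]-f(t)|\le(4m+1)t$. Since $\sum_mm\rho(m)<\infty$, summing over $h$ and $j$ gives $f'(t)=-s^2tf(t)+O(nt^2)$. Therefore
\begin{equation}\label{crude}
|f(t)-e^{-s^2t^2/2}|\le Cn\int_0^tu^2e^{-s^2(t^2-u^2)/2}\dd u\le Ct.
\end{equation}

\medskip
\noindent\textbf{Part 3: Larger frequencies}

Now set $\eta=1/(4p+2)$, $T_0=n^{\eta-1/2}$ and $T=n^{-\eta}$. For $T_0\le t\le T$, take $\ell=\lfloor\delta_0^2/t^2\rfloor$, so that $\delta_0/2\le\delta\le\delta_0$. Let $\Sigma_i=\xi_{i-1}+\xi_i+\xi_{i+1}$ and
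$$\omega_i=\E[\tilde z_ie^{-\ii t\Sigma_i}]=\delta^2v_i+O(\delta^3).$$
If $\delta_0$ is a small enough constant, $|\omega_i|\ge c$ for every good $i$. The variables $U_i=\tilde z_ie^{-\ii t\Sigma_i}/\omega_i$ are then bounded and have mean $1$.

Let $r=\lceil1/\eta\rceil$. By Lemma \ref{L2}, we can select good indices at mutual distances at least $4$ and split them into $r$ consecutive families, each of size at least $cnt^2\ge cn^{2\eta}$. Let $U^{(1)},\dots,U^{(r)}$ be the averages of the $U_i$ over these families. As in Part 4 of the preceding proof, $\E[U_{i_1}\cdots U_{i_l}e^{\ii tS}]=O(\rho(\ell))$ for distinct selected indices and $1\le l\le r$. Expanding $\prod_j(1-U^{(j)})$ and using Lemma \ref{L1} again, we obtain
$$|f(t)|\le\E\Big[\prod_{j=1}^r|1-U^{(j)}|\Big]+C\rho(\ell)\le C\big(n^{-2\eta}+\rho(\ell)\big)^{r/2}+C\rho(\ell)\le C(n^{-1}+t^{2p}).$$
Combining this with \eqref{crude} and \eqref{esseen} gives
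$$\Delta(X)\le C\Big(T_0+\frac{\log n}n+T^{2p}+\frac1{T\sqrt n}\Big)\le Cn^{-p/(2p+1)}.\qedhere$$
\end{proof}

\subsection{For Theorem \ref{T3}}

\begin{proof}
Take $\eta=1/8$ and any $\ell\ge8$. Since $\rho$ is positive, the first condition in \eqref{cond} holds for some $k$, and the second one then holds for all large $N$. Thus $\liminf_N\sqrt n\,D(\cB_N(\rho))\ge c_0\ell^{d/2}$, and $\ell$ is arbitrary.

We can therefore choose $N_1<N_2<\cdots$, with $n_j=N_j^d$, and independent fields $X^{(j)}\in\cB_{N_j}(\rho)$ such that
$$\Delta(X^{(j)})\ge\max\big\{D(\cB_{N_j}(\rho))/2,\ 2n_{j-1}/\sqrt{n_j}\big\},\qquad j\ge2.$$
Let $X=X^{(1)}$ on $\Lambda_{N_1}$ and $X=X^{(j)}$ on $\Lambda_{N_j}\setminus\Lambda_{N_{j-1}}$. The signs are pairwise independent, and $\beta(A,B)$ is at most the sum of the coefficients within the independent pieces. If $d=1$ and $A$ lies to the left of $B$, at most one piece meets both sets. Hence the restriction of $X$ to $\Lambda_N$ belongs to $\cB_N(\rho)$ for every $N$.

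The sums of $X$ and $X^{(j)}$ over $\Lambda_{N_j}$ have variance $n_j$ and differ by at most $2n_{j-1}$. So the restriction of $X$ to $\Lambda_{N_j}$ satisfies $\Delta\ge\Delta(X^{(j)})-n_{j-1}/\sqrt{n_j}\ge D(\cB_{N_j}(\rho))/4$.
\end{proof}

\subsection{For Theorem \ref{T4}}

\begin{proof}
Following \cite{KDR}, we integrate over unit cubes. For $h\in\Lambda$, let
$$X_h=\int_{V\cap Q(h)}\big(F(x,Z(x))-\E[F(x,Z(x))]\big)\dd x.$$
Then $|X_h|\le1$, $S=I-\E[I]$, and $X_h$ is a function of the restriction of $Z$ to $Q(h)$. By \eqref{DEM} and \eqref{ms}, $\alpha(A,B)\le4K^2|A||B|\exp(-\tau m^a)$ whenever $m=\dist(A,B)\ge2$. The case $m=1$ is covered by enlarging the constant. Theorem \ref{T1} gives the bound for large $N$, and it extends to all $N\ge2$ by enlarging $C$.

Now let $Z$ be the Brown--Resnick field with $\gamma(x)=\|x\|^a$. It is stationary and sample-continuous \citep{KSH}, so $c_Z$ is a finite constant and $\nu_Z(h,h')=\nu_Z(0,h'-h)$. Let $M_h=\sup_{x\in Q(h)}(W(x)-W(h))$ and $\gamma_*(h)=\inf_{Q(h)}\gamma$. All the $M_h$ have the same law, which has finite exponential moments by Fernique's theorem. Bounding a minimum by a geometric mean and applying H\"older's inequality with exponents $3/2$, $6$ and $6$, we get
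$$\nu_Z(0,h)\le e^{-\gamma_*(h)/4}\,\E\big[e^{(W(h)+M_0+M_h)/2}\big]\le C\exp\Big(\frac{3\gamma(h)}{16}-\frac{\gamma_*(h)}4\Big).$$
Since $\gamma_*(h)/\gamma(h)\to1$ as $|h|\to\infty$, the right-hand side is at most $C\exp(-\gamma(h)/20)$. This proves \eqref{ms}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Bentkus and Sunklodas(2007)]{BS} Bentkus, V. and Sunklodas, J. (2007). On normal approximations to strongly mixing random fields. \emph{Publ. Math. Debrecen}, 70:253--270.

\bibitem[Bolthausen(1982a)]{Bolt82a} Bolthausen, E. (1982a). On the central limit theorem for stationary mixing random fields. \emph{Ann. Probab.}, 10:1047--1050.

\bibitem[Bolthausen(1982b)]{Bolt82b} Bolthausen, E. (1982b). The Berry--Esseen theorem for strongly mixing Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete}, 60:283--289.

\bibitem[Bradley and Pruss(2009)]{BP} Bradley, R. C. and Pruss, A. R. (2009). A strictly stationary, $N$-tuplewise independent counterexample to the central limit theorem. \emph{Stochastic Process. Appl.}, 119:3300--3318.

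\bibitem[Chen and Shao(2004)]{ChenShao} Chen, L. H. Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. \emph{Ann. Probab.}, 32:1985--2028.

\bibitem[Dobrushin(1996)]{Dob} Dobrushin, R. L. (1996). Estimates of semi-invariants for the Ising model at low temperatures. \emph{Amer. Math. Soc. Transl. Ser. 2}, 177:59--81.

\bibitem[Dombry and Eyi-Minko(2012)]{DEM} Dombry, C. and Eyi-Minko, F. (2012). Strong mixing properties of max-infinitely divisible random fields. \emph{Stochastic Process. Appl.}, 122:3790--3811.

\bibitem[Feller(1971)]{Feller} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications, Vol. II}. Wiley, 2nd edition.

\bibitem[Guyon and Richardson(1984)]{GR} Guyon, X. and Richardson, S. (1984). Vitesse de convergence du th\'eor\`eme de la limite centrale pour des champs faiblement d\'ependants. \emph{Z. Wahrsch. Verw. Gebiete}, 66:297--314.

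\bibitem[Heinrich(1982)]{Hei} Heinrich, L. (1982). A method for the derivation of limit theorems for sums of $m$-dependent random variables. \emph{Z. Wahrsch. Verw. Gebiete}, 60:501--515.

\bibitem[Jirak(2016)]{Jirak} Jirak, M. (2016). Berry--Esseen theorems under weak dependence. \emph{Ann. Probab.}, 44:2024--2063.

\bibitem[Kabluchko et al.(2009)]{KSH} Kabluchko, Z., Schlather, M. and de Haan, L. (2009). Stationary max-stable fields associated to negative definite functions. \emph{Ann. Probab.}, 37:2042--2065.

\bibitem[Koch et al.(2018)]{KDR} Koch, E., Dombry, C. and Robert, C. Y. (2018). A central limit theorem for functions of stationary max-stable random fields on $\R^d$. arXiv:1801.07152.

\bibitem[Lahiri and Sun(2009)]{LS} Lahiri, S. N. and Sun, S. (2009). A Berry--Esseen theorem for sample quantiles under weak dependence. \emph{Ann. Appl. Probab.}, 19:108--126.

\bibitem[Liu and Austern(2022)]{LA} Liu, T. and Austern, M. (2022). Wasserstein-$p$ bounds in the central limit theorem under weak dependence. arXiv:2209.09377.

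\bibitem[Rio(1996)]{Rio} Rio, E. (1996). Sur le th\'eor\`eme de Berry--Esseen pour les suites faiblement d\'ependantes. \emph{Probab. Theory Related Fields}, 104:255--282.

\bibitem[Stein(1972)]{Stein} Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, 2:583--602.

\bibitem[Sunklodas(1984)]{Sun84} Sunklodas, J. (1984). Rate of convergence in the central limit theorem for random variables with strong mixing. \emph{Lithuanian Math. J.}, 24:182--190.

\bibitem[Sunklodas(1986)]{Sun86} Sunklodas, J. (1986). Estimate of the rate of convergence in the central limit theorem for weakly dependent random fields. \emph{Lithuanian Math. J.}, 26:272--287.

\bibitem[Takahata(1983)]{Tak} Takahata, H. (1983). On the rates in the central limit theorem for weakly dependent random fields. \emph{Z. Wahrsch. Verw. Gebiete}, 64:445--456.

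\bibitem[Tikhomirov(1980)]{Tik} Tikhomirov, A. N. (1980). On the rate of convergence in the central limit theorem for weakly dependent random variables. \emph{Teor. Veroyatnost. i Primenen.}, 25:800--818.

\bibitem[Williams and Hafouta(2026)]{WH} Williams, B. and Hafouta, Y. (2026). Berry--Esseen bounds for statistics of non-stationary, $\phi$-mixing random variables. arXiv:2604.03712.

\end{thebibliography}

\end{document}
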